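\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\ho}{{\mathfrak o}}
\newcommand{\pg}{{\mathfrak p}}
\newcommand{\gf}{{\mathfrak g}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bs}{\backslash}
\newcommand{\tors}{{\mathrm{tors}}}
\newcommand{\vol}{\operatorname{vol}}
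\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}

\begin{document}
\title[Sharp asymptotics for torsion in cohomology]
{Sharp asymptotics for the torsion in the cohomology of closed arithmetic
hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marshall and M\"uller determined the exponential growth rate of the second
cohomology of certain closed arithmetic hyperbolic $3$-manifolds with
coefficients in a lattice in the $2k$-th symmetric power of $\C^2$. We replace
their error term $O(k\log k)$ by the optimal $O(k)$, uniformly in the lattice,
and we determine the second term for two natural families of lattices. It depends
on the lattice and can oscillate with $k$. We extend the asymptotic formula, with
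an error linear in the rank, to all closed oriented arithmetic hyperbolic
$3$-manifolds and all strongly acyclic coefficients. Along every ray of even
weights, including the parallel one, we show that the $L^2$-torsion is
asymptotically an upper bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a torsion free arithmetic subgroup of a semisimple group over
$\Q$, with locally symmetric space $X$. A $\Gamma$-stable lattice $M$ in a
rational representation of the group defines a local system $\cM$ on $X$, and
one may ask for the size of the torsion in $H^*(X,\cM)$. For hyperbolic
$3$-manifolds, Bergeron and Venkatesh \cite{BV} conjectured, and proved for
strongly acyclic coefficients, that it is governed by the $L^2$-torsion when
$\Gamma$ shrinks. Marshall and M\"uller \cite{MM} found the same behavior when
$\Gamma$ is fixed and $M$ grows. In this paper we give the optimal form of their
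theorem and extend it to general number fields and weights.

We begin with the setting of \cite{MM}. Let $D$ be a quaternion division algebra
over an imaginary quadratic field $F$ and let $\ho\subset D$ be a maximal order.
Write $\ho^1$ and $\ho^0$ for its elements of norm one and of trace zero. Let
$\Gamma\subset\ho^1\subset\SL(2,\C)$ be torsion free and of finite index in
$\ho^1$, and put $X=\Gamma\bs\bH^3$. For $k\ge1$ the space $S^{2k}(\C^2)$ contains
$\Gamma$-stable lattices $M_{2k}$, and the groups $H^i(X,\cM_{2k})$ are finite. By
\cite[Theorems 1.1 and 1.2]{MM},
\begin{equation}\label{old}
\log|H^2(X,\cM_{2k})|=\frac2\pi\vol(X)k^2+O(k\log k),\qquad
\log|H^i(X,\cM_{2k})|\ll k\log k
\end{equation}
for $i=1,3$, as $k\to\infty$. Our first result removes the logarithm.

\begin{theo}\label{thm1}
There is a constant $C$, depending only on $\Gamma$, such that for all $k\ge1$ and
all $\Gamma$-stable lattices $M_{2k}\subset S^{2k}(\C^2)$ we have
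\[
-C\le\log|H^2(X,\cM_{2k})|-\frac2\pi\vol(X)\,k(k+1)\le Ck
\]
and $\log|H^i(X,\cM_{2k})|\le Ck$ for $i=1,3$.
\end{theo}

At this precision the lattice becomes visible. Call $M_{2k}$ cyclic if it is
generated by one vector over $\Z[\Gamma]$. Every nonzero vector in a
$\Gamma$-stable lattice generates a cyclic one. For a second choice, regard
$\ho^0$ as a lattice in the space $S^2(\C^2)$ of binary quadratic forms, and let
$M^\circ_{2k}$ be the span of all products of $k$ elements of $\ho^0$.

\begin{theo}\label{thm2}
${\mathrm 1)}$ Uniformly over all cyclic lattices $M_{2k}$ we have
\[
\log|H^2(X,\cM_{2k})|=\frac2\pi\vol(X)\,k(k+1)+o(k).
\]
${\mathrm 2)}$ There is a continuous, positive, nonconstant function
$c\colon\widehat\Z\to\R$ such that
\[
\log|H^2(X,\cM^\circ_{2k})|=\frac2\pi\vol(X)\,k(k+1)+c(k)\,k+o(k).
\]
It is a uniformly convergent sum $c=\sum_pc_p$ of nonnegative functions indexed by
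the primes. For almost all $p$ we have, with $q_\pg=|\cO_F/\pg|$,
\begin{equation}\label{cp}
c_p(k)=\Bigl(1+\sum_{i=0}^{v_p(k(k+1))}p^{-i}\Bigr)
\sum_{\pg\mid p}\frac{4\log q_\pg}{q_\pg^3-q_\pg}.
\end{equation}
\end{theo}

Thus no formula that is independent of the lattice can have an error $o(k)$, and
the cyclic lattices minimize $\log|H^2|$ up to $o(k)$. The proof also gives
$\log|H^i(X,\cM^\circ_{2k})|\gg k$ for $i=1,3$ and large $k$. So all upper bounds
in Theorem \ref{thm1} have the correct order.

Next we turn to the general case. Let $F$ be a number field of degree $d$ with
exactly one pair $\sigma_0,\bar\sigma_0$ of non-real embeddings, and let $D$ be a
quaternion division algebra over $F$ that ramifies at all real places. Put
$\bG=R_{F/\Q}\SL_1(D)$, and let $\bG'$ be $\bG$ or its adjoint group. Let
$\Gamma\subset\bG'(\Q)$ be a torsion free arithmetic subgroup and
$X=\Gamma\bs\bH^3$. Every closed oriented arithmetic hyperbolic $3$-manifold is of
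this form \cite[Chapter 8]{MR}.

The irreducible representations of $\bG$ over $\C$ are the spaces
$W_\bn=\bigotimes_\sigma S^{n_\sigma}(\C^2)$, where $\sigma$ runs over the
embeddings of $F$ into $\C$. On $\bG(\R)=\SL(2,\C)\times\SU(2)^{d-2}$ such a
representation takes the form $W=\rho_{m,n}\otimes U$. Here
$\rho_{m,n}=\Sym^m\otimes\overline{\Sym^n}$ with
$(m,n)=(n_{\sigma_0},n_{\bar\sigma_0})$, and $U$ is unitary. Put
\begin{equation}\label{kappa}
a=\frac{m+n}2+1,\qquad b=\frac{|m-n|}2,\qquad
\kappa(W)=\frac{a^2+4ab+b^2}{6\pi(a+b)}\dim W .
\end{equation}
The logarithm of the $L^2$-torsion of $W$ is $-\kappa(W)\vol(X)$.

Let $V$ be a representation of $\bG'$ over $\Q$. We denote by $\kappa(V)$ the sum
of $\kappa(W)$ over the irreducible constituents of $V\otimes\C$, counted with
multiplicity, and by $N$ the largest value of $\sum_\sigma n_\sigma$ among them.
If $V$ is irreducible and nontrivial, the constituents are Galois conjugate, and
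so $\kappa(V)\asymp N\dim V$. We call $V$ strongly acyclic if $m\ne n$ for every
constituent (cf. \cite{BV}). An irreducible $V$ has this property whenever the
$n_\sigma$ are pairwise distinct.

\begin{theo}\label{thm3}
There is a constant $C$, depending only on $\Gamma$, such that the following holds
for every representation $V$ of $\bG'$ over $\Q$ and every $\Gamma$-stable lattice
$M\subset V$.

\noindent
${\mathrm 1)}$ For $i=1,3$ we have $\log|H^i(X,\cM)_\tors|\le C\dim V$.

\noindent
${\mathrm 2)}$ If $V$ is strongly acyclic, then
\[
\bigl|\log|H^2(X,\cM)|-\kappa(V)\vol(X)\bigr|\le C\dim V.
\]
${\mathrm 3)}$ Let $\beta=\dim H^1(\Gamma,V)$. If $\beta=0$, or if all $n_\sigma$ of
all constituents are even, then
\[
\log|H^2(X,\cM)_\tors|\le\kappa(V)\vol(X)+C\dim V+C\beta N\log(N+1).
\]
\end{theo}

The last term can be controlled by the bound for $\beta$ due to Fu \cite{Fu}, in the
form given by Guerrero S\'anchez and Souza \cite{GS}.

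\begin{cor}\label{cor}
Let $\bn\ne0$ have even entries. Let $V_k$ be the irreducible representation over
$\Q$ with constituent $W_{k\bn}$, and let $M\subset V_k$ be any $\Gamma$-stable
lattice. Then for $k\ge2$
\[
\log|H^2(X,\cM)_\tors|\le
\Bigl(1+O_\bn\Bigl(\frac{\log k}k\Bigr)\Bigr)\kappa(V_k)\vol(X).
\]
\end{cor}

For example, let $F$ be imaginary quadratic. Then $\rho_{m,m}$ is defined over
$\Q$ for even $m$, and for every lattice in its rational form we get
\begin{equation}\label{parallel}
\log|H^2(X,\cM)_\tors|\le\frac{\vol(X)}{6\pi}m^3+O(m^2\log m).
\end{equation}
This is the ray of weights on which the cohomology can have positive rank.

The work following \cite{MM} has mainly concerned other spaces. M\"uller and Pfaff
\cite{MP} found the asymptotics of the alternating sum of the $\log|H^i|$ along
certain strongly acyclic rays for $\mathrm{SO}(p,q)$ and $\SL_3(\R)$. Pfaff and
Raimbault \cite{PR} and M\"uller and Rochon \cite{MuR} proved exponential growth
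for Bianchi groups. The bound for $H^1$ in \cite{PR} has the same logarithm as
\eqref{old}, and we know of no earlier improvement of \eqref{old}. An analogue of
the leading term for $\rho_{m,n}$, $m\ne n$, is indicated in \cite{MM}. For the
parallel ray, \cite{PR} records only a bound $O(m^3)$ and points out the lack of
results even for closed manifolds. The inequality \eqref{parallel} is the
counterpart for growing weight of a theorem of L\^e \cite{Le} on towers of
coverings.

One would like the inequality in Corollary \ref{cor} to be an asymptotic equality
on every ray. We prove this only for strongly acyclic rays. On the others one
needs a lower bound for the product of the small nonzero eigenvalues of the
Laplacian and an upper bound for the regulator, and we have neither.

As in \cite{BV} and \cite{MM}, the proofs start from the equality of analytic and
Reidemeister torsion. There are two new ingredients. The first is a bound for the
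coinvariants of $\SL_2(\Z_p)$ on an arbitrary lattice in $S^{2k}(\Q_p^2)$. The
argument of \cite{MM}, based on a diagonal element, bounds their length by
$O(k/p)$. By playing two opposite flags against each other we replace $k/p$
essentially by $k/p^2$, which can be summed over $p$. The second is a lower bound
for the regulator. It rests on the fact that a nonzero class in $H^1(\Gamma,V)$
has a nonzero period over a closed geodesic of length $O(\log 2N)$.

Section \ref{torsion} contains the estimates for the analytic torsion, and section
\ref{arith} three lemmas on arithmetic groups. We bound the coinvariants in section
\ref{bounds} and study them for the lattices of Theorem \ref{thm2} in section
\ref{special}. Section \ref{regul} deals with the regulator. The theorems are
deduced in section \ref{main}. All constants may depend on $\Gamma$. Any further
dependence is shown by a subscript.

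\section{Analytic torsion and cohomology}\label{torsion}

Consider a flat bundle with a fibre metric over the closed oriented hyperbolic
$3$-manifold $X=\Gamma\bs\bH^3$. Let $\Delta_i$ be the Laplacian on $i$-forms with
values in it, and put $K(t)=\sum_i(-1)^ii\Tr e^{-t\Delta_i}$ and
$K_\infty=\lim_{t\to\infty}K(t)$. The analytic torsion is given by
\[
\log T_X=\frac12\frac d{ds}\Big|_{s=0}\frac1{\Gamma(s)}
\int_0^\infty t^{s-1}(K(t)-K_\infty)\,dt.
\]
Suppose that the bundle comes from a lattice $M$. Let $R_i(M)$ be the covolume of
the image of $H^i(X,\cM)$ in the space of harmonic forms. By
\cite[Theorem 1]{Mu1} and \cite[Proposition 2.3]{MM},
\[
T_X=\prod_{i=0}^3\bigl(R_i(M)/|H^i(X,\cM)_\tors|\bigr)^{(-1)^i}.
\]
Give the dual lattice $M^*$ the dual metric. Poincar\'e duality yields
$R_2(M)R_1(M^*)=1$. Hence, if $M$ and $M^*$ have no nonzero invariants,
\begin{equation}\label{CM}
|H^2(X,\cM)_\tors|=
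\frac{|H^1(X,\cM)_\tors|\cdot|H^3(X,\cM)|}{T_X\,R_1(M)\,R_1(M^*)}.
\end{equation}

Now let $W=\rho_{m,n}\otimes U$, where $U$ is any finite-dimensional unitary
representation of $\Gamma$. If $\Gamma\subset\PSL(2,\C)$, we take $m+n$ even. We use
an admissible metric on $\rho_{m,n}$, that is, one for which $\SU(2)$ acts by unitary
and Hermitian matrices act by selfadjoint operators. If $m\ne n$, then
$H^*(\Gamma,W)=0$ by \cite[Chapt. II, Proposition 6.12]{BW}. Define $a,b$ and
$\kappa(W)$ by \eqref{kappa}, and put
\[
\delta(W)=\log T_X(W)+\kappa(W)\vol(X).
\]
The following is a uniform version of the estimate of M\"uller \cite{Mu2}, who treats
$W=\rho_{m,0}$.

\begin{prop}\label{analytic}
Fix $\epsilon>0$. If $m=n=0$, assume that $\Delta_0\ge\epsilon$. Then
$\delta(W)\ge-C_\epsilon\dim W$. If $m\ne n$, then $\delta(W)=O(\dim W)$. If
$|m-n|\ge3$, then $\delta(W)=O(\dim U)$.
\end{prop}

\begin{proof}
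For $j\ge0$ let $\xi_j$ be the virtual representation of $\SU(2)$ with character
$z^j+z^{-j}$. Let $\tau$ be the representation of $\SU(2)$ on the cotangent space
of $\bH^3$. The character of $\sum_i(-1)^ii\,\Lambda^i\tau\otimes\rho_{m,n}$ is
$(z^{m+1}-z^{-m-1})(z^{n+1}-z^{-n-1})$, which is the character of
$\xi_{2a}-\xi_{2b}$. The Casimir element $\Omega$ acts on $\rho_{m,n}$ by
$a^2+b^2-1$. So Kuga's lemma gives
\[
K(t)=e^{-tb^2}\theta_{2a}(t)-e^{-ta^2}\theta_{2b}(t),\qquad
\theta_j(t)=\sum_\pi\dim(\pi\otimes\xi_j)^{\SU(2)}e^{t(\pi(\Omega)+1-j^2/4)},
\]
where $\pi$ runs over the irreducible summands of the representation induced from
$U$. The principal series $\pi_{l,\lambda}$ has Casimir eigenvalue
$-\lambda^2+l^2/4-1$, and
$\dim(\pi_{l,\lambda}\otimes\xi_j)^{\SU(2)}=\delta_{l,j}+\delta_{l,-j}$. The
complementary series contributes only for $j=0$, and the trivial representation
only if $j\in\{0,2\}$ and $U^\Gamma\ne0$. Since $2a=2$ forces $m=n=0$ and thus
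$U^\Gamma=0$, the function $\theta_{2a}$ is a sum of terms $e^{-t\lambda^2}$ with
$\lambda$ real.

The Selberg trace formula (see \cite[Chapter 2]{BO}, \cite{Mu2}) gives
$\theta_j=I_j+H_j$, where
\begin{gather*}
I_j(t)=\frac{\dim U\vol(X)}{2\pi^2}\int_\R\Bigl(\lambda^2+\frac{j^2}4\Bigr)
e^{-t\lambda^2}d\lambda,\\
|H_j(t)|\ll\frac{\dim U}{\sqrt t}\sum_{[\gamma]\ne e}\ell(\gamma)
e^{-\ell(\gamma)-\ell(\gamma)^2/4t}\ll\dim U\,e^{2t-\eta/t}
\end{gather*}
for some $\eta>0$, uniformly in $j$. Here $\ell(\gamma)$ is the length of the
closed geodesic, and we used that $O(e^{2L})$ classes have $\ell(\gamma)\le L$.

Put $I=e^{-tb^2}I_{2a}-e^{-ta^2}I_{2b}$. For $x>0$ the Mellin transform of
$e^{-tx^2}\int(\lambda^2+y^2)e^{-t\lambda^2}d\lambda$ takes the value
$2\pi(x^3/3-xy^2)$ at $s=0$. As $\dim W=(a^2-b^2)\dim U$, the contribution of $I$ to
$\log T_X(W)$ is $-\kappa(W)\vol(X)$. By continuity this remains true for $b=0$, if
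the integral is split at $t=1$. Therefore
\[
2\delta(W)=\int_0^1(K-I)\frac{dt}t+\int_1^\infty(K-K_\infty-I)\frac{dt}t
+O(|K_\infty|).
\]
The first integral is $O(\dim U)$. If $b\ge3/2$, then $K_\infty=0$ and
$|K-I|\ll\dim U\,e^{-t/4}$. This proves the last assertion.

Let $b\le1$. Then $a^2\dim U\ll\dim W$, so $\int_1^\infty|I|\,dt/t$,
$\theta_{2a}(1)$ and $\theta_{2b}(1)$ are $O(\dim W)$. For $t\ge1$ the term
$e^{-ta^2}\theta_{2b}$ is $O(\dim W\,e^{-t/4})$ if $a\ge3/2$. If $a=1$, it equals
$2\Tr e^{-t\Delta_0}$, which is $O_\epsilon(\dim W\,e^{-\epsilon t})$. The remaining
term $e^{-tb^2}\theta_{2a}$ decreases to $K_\infty$. Hence
$0\le K_\infty\ll\dim W$ and
\[
2\delta(W)=\int_1^\infty\bigl(e^{-tb^2}\theta_{2a}(t)-K_\infty\bigr)\frac{dt}t
+O_\epsilon(\dim W).
\]
The integrand is nonnegative. If $b\ge1/2$, it is at most $e^{-t/4}\theta_{2a}(1)$.
\end{proof}

\section{Arithmetic groups}\label{arith}

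Let $F$, $D$ and $\Gamma$ be as in Theorem \ref{thm3}. Fix a maximal order $\ho$. We
regard $\gf=\ho^0$ as a Lie algebra over $\Z$, with enveloping algebra $\cU(\gf)$.
Fix a torsion free subgroup $\Gamma_1\subset\ho^1$ of finite index which maps into
$\Gamma$, and a finite symmetric set of generators of $\Gamma_1$. Let $B(r)$ be the
set of elements of word length at most $r$.

By strong approximation the closure $G_p$ of $\Gamma_1$ in $\bG(\Q_p)$ is open, and
there is a finite set $\cS$ of primes such that for $p\notin\cS$
\[
\ho\otimes\Z_p=M_2(\cO_F\otimes\Z_p),\qquad G_p=\SL_2(\cO_F\otimes\Z_p).
\]
We include in $\cS$ the primes dividing $6d_F$, where $d_F$ is the discriminant of
$F$.

Until the end of section \ref{regul}, $V$ denotes a nontrivial irreducible
representation of $\bG'$ over $\Q$. The weights $\bn$ of its constituents are
permutations of each other, and $N=\sum_\sigma n_\sigma\ge1$. Since $V$ is a cyclic
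module, $\dim V\le d!\,(N+1)^{2d}$. Let $\Lambda\subset\End(V)$ be the image of
$\Z[\Gamma_1]$, and let $\Lambda^+$ be the image of the augmentation ideal.

\begin{lem}\label{denom}
${\mathrm 1)}$ There is a positive integer $E\in\Lambda^+$ with $\log E\ll N$ and
$v_p(E)\log p\ll\log2N$ for all $p$.

\noindent
${\mathrm 2)}$ There is a positive integer $Q$ with $\log Q\ll N\log2N$ such that
$Qu$ acts as an element of $\Lambda$ for every $u\in\cU(\gf)$ of degree at most
$2dN$.
\end{lem}

\begin{proof}
The modules $\Lambda_p=\Lambda\otimes\Z_p$ and $\Lambda_p^+=\Lambda^+\otimes\Z_p$
are closed, so $g-1\in\Lambda_p^+$ for $g\in G_p$.

If $p\notin\cS$, then $\gf\otimes\Z_p$ has a $\Z_p$-basis of $3d$ nilpotent
matrices. Let $Y$ be one of them. On $V$ the operator $z=\exp(Y)-1\in\Lambda_p^+$
satisfies $z^{N+1}=0$ and $Y=\log(1+z)$. Hence
$\operatorname{lcm}(1,\dots,N)\,Y\in\Lambda_p^+$. The coefficient of $z^l$ in any
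power of $\log(1+z)$ lies in $\frac1{l!}\Z$, so $N!\,Y^j\in\Lambda_p$ for all $j$.
By the Poincar\'e--Birkhoff--Witt theorem, $(N!)^{3d}\,\cU(\gf)$ maps into
$\Lambda_p$.

If $p\in\cS$, fix $s\ge2$ with $\exp(p^s\gf)\subset G_p$, and let $Y\in p^s\gf$. The
eigenvalues of $z=\exp(Y)-1$ on $V$ are divisible by $p$, so
$z^{\dim V}\in p\Lambda_p$ by the Cayley--Hamilton theorem. If
$i\dim V<l\le(i+1)\dim V$, then $z^l\in p^i\Lambda_p^+$ and $l\le p^i\dim V$. Thus
the terms $z^l/l$ of the series $Y=\log(1+z)$ have denominators at most $\dim V$
with respect to $\Lambda_p^+$. It follows that $e_p\gf$ maps into $\Lambda_p^+$ for a
power $e_p\le p^s\dim V$ of $p$.

Put $e=\prod_{p\in\cS}e_p$. Then $Q=(N!)^{3d}e^{2dN}$ satisfies 2). A fixed multiple
of the Casimir element of $\gf\otimes\Q$ is a sum of products of two elements of
$\gf$. It acts on $V$ by a positive integer $\omega$ proportional to
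$\sum_\sigma n_\sigma(n_\sigma+2)$. So
$E=\omega e^2\operatorname{lcm}(1,\dots,N)^2$ lies in $\Lambda^+$, and 1) follows
from Chebyshev's estimate.
\end{proof}

Let $\cA_l$ be the space of functions on $\bG$ obtained by restricting rational
polynomials of degree at most $l$ on the $\Q$-vector space $D$. It is stable under
translation by $\bG(\Q)$ and under $g\mapsto g^{-1}=\bar g$. The matrix coefficients
of $V$ lie in $\cA_N$.

\begin{lem}\label{dense}
There is a constant $C$ such that for $l\ge1$ no nonzero element of $\cA_l$ vanishes
on $B(C\log2l)$.
\end{lem}

\begin{proof}
Choose a prime $p\notin\cS$ with $3l<p\ll l$. By \cite[Theorem 1]{SV}, a finitely
generated subgroup of $\GL_n(\Z)$ with connected perfect Zariski closure has
expanding Cayley graphs modulo primes. Hence $B(C\log2l)$ maps onto
$\SL_2(\cO_F/p)$ for a suitable $C$.

Let $0\ne f\in\cA_l$. Over an unramified extension of $\Z_p$ the order $\ho$
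becomes a product of $d$ matrix algebras, with entries
$a_\sigma,b_\sigma,c_\sigma,d_\sigma$. Use the relations
$a_\sigma d_\sigma=1+b_\sigma c_\sigma$ to remove from $f$ all monomials divisible by
some $a_\sigma d_\sigma$, and scale $f$ so that it is primitive. Its reduction is
then a nonzero function of degree at most $l$ on $\SL_2^d$. Pull it back by the
dominant map
\[
(x,y,z)\mapsto\begin{pmatrix}1&x\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\y&1\end{pmatrix}\begin{pmatrix}1&z\\0&1\end{pmatrix},
\]
and expand $x,y,z$ in an $\F_p$-basis of $\cO_F/p$. We obtain a nonzero polynomial
in $3d$ variables of degree less than $p$. It cannot vanish on $\F_p^{3d}$.
\end{proof}

The last lemma is well known and is needed only when $d>2$.

\begin{lem}\label{gap}
There is $\epsilon>0$ such that $\Delta_0\ge\epsilon$ for all nontrivial irreducible
representations $U$ of the compact factor of $\bG'(\R)$.
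\end{lem}

\begin{proof}
By the Jacquet--Langlands correspondence and the bound of Gelbart and Jacquet
\cite{GJ}, the group $\SL(2,\C)$ has no almost invariant vectors in the orthogonal
complement of the constants in $L^2(\ho^1\bs\bG(\R))$. By continuity of induction,
$\ho^1$ has none in any sum of nontrivial irreducible representations of
$\SU(2)^{d-2}$.

If the lemma were false, the Poincar\'e inequality would produce unit vectors
$u_i\in U_i$ that are almost invariant under $\Gamma_1$. Since $\Gamma_1$ is Zariski
dense, $\dim U_i\to\infty$. The vectors $\sum_ggu_i\otimes\overline{gu_i}$, where $g$
runs over representatives of $\ho^1/\Gamma_1$, have norm at least $1$ and are almost
invariant under $\ho^1$. Their projections to the invariant line of
$U_i\otimes\overline U_i$ have norm $O((\dim U_i)^{-1/2})$. This is a contradiction.
\end{proof}

\section{Bounds for torsion in degrees one and three}\label{bounds}

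Let $M\subset V$ be a $\Gamma$-stable lattice. By Poincar\'e duality
$H^3(X,\cM)=M_\Gamma$. The sequence $0\to M\to V\to V/M\to0$ gives
$H^1(X,\cM)_\tors=(V/M)^\Gamma$, which is the Pontryagin dual of $(M^*)_\Gamma$. By
Lemma \ref{denom} both groups are killed by $E$. Since $V^*\cong V$ and $M_\Gamma$ is
a quotient of $M_{\Gamma_1}$, both are bounded by the following proposition.

\begin{prop}\label{coinv}
We have $\log|M_{\Gamma_1}|\ll\dim V$.
\end{prop}

We shall use an elementary remark. Let $x_i=x+iy$, $0\le i\le l$, be a progression
in $\overline\Q_p$ with $y\ne0$, and let $x_{i_0}$ have maximal valuation. Then
$v_p(x_i)\le v_p(x_i-x_{i_0})$ for $i\ne i_0$, and $i_0!\,(l-i_0)!$ divides $l!$.
Hence
\begin{equation}\label{progr}
\sum_{i\ne i_0}v_p(x_i)\le l\,v_p(y)+\frac l{p-1}.
\end{equation}
The main step is the next lemma, which replaces \cite[Proposition 4.2]{MM}.

\begin{lem}\label{key}
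Let $p\ge5$, $G=\SL_2(\Z_p)$, $k\ge1$, and let $L\subset S^{2k}(\Q_p^2)$ be a
$G$-stable lattice. Put $w=(p-1)/2$ and $J=\{j\in w\Z\colon-k<j\le k\}$. Then
\[
v_p(|L_G|)\le\sum_{j\in J}v_p\bigl((k+j)(k-j+1)\bigr)+
\begin{cases}1+v_p(k),&w\mid k,\\0,&w\nmid k.\end{cases}
\]
\end{lem}

\begin{proof}
Put $m_j=x^{k+j}y^{k-j}$ for $|j|\le k$. Let $L_{\ge j}$ and $L_{\le j}$ be the
intersections of $L$ with the span of the $m_i$ with $i\ge j$ and $i\le j$,
respectively. Taking the coefficient of $m_j$ maps $L_{\ge j}$ onto some
$p^{a_j}\Z_p$ and $L_{\le j}$ onto some $p^{b_j}\Z_p$. Put $\delta_j=a_j-b_j$. Since
$L_{\le k}=L_{\ge-k}=L$, we have $\delta_k\ge0\ge\delta_{-k}$.

The diagonal matrices with entries in $\mu_{p-1}$ form a group of order prime to
$p$. So $L$ is the direct sum of its intersections with the spans of the $m_j$, $j$
in a fixed class modulo $w$. Each summand has a triangular basis with diagonal
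entries $p^{a_j}$, and an oppositely triangular basis with diagonal entries
$p^{b_j}$. Comparing determinants, we see that the sum of the $\delta_j$ over any
class is zero. Now $J$ is the class of $0$ with at most the index $-k$ removed, and
$J-1$ is the class of $-1$ with at most the index $k$ removed. Hence
\begin{equation}\label{signs}
\sum_{j\in J}\delta_{j-1}\le0\le\sum_{j\in J}\delta_j.
\end{equation}

Let $u\in G$ be the substitution $y\mapsto x+y$, and let $-k<j\le k$. Then
$(u-1)L_{\ge j-1}\subset L_{\ge j}$, and its image in $L_{\ge j}/L_{\ge j+1}$ has
index $p^{\alpha_j}$, where
\[
\alpha_j=a_{j-1}-a_j+v_p(k-j+1).
\]
In the same way the substitution $x\mapsto x+y$, applied to $L_{\le j}$, shows that
\[
b_j-b_{j-1}+v_p(k+j)\ge0 .
\]
Adding this to $\alpha_j$, summing over $J$ and using \eqref{signs}, we get
\[
\sum_{j\in J}\alpha_j\le\sum_{j\in J}v_p\bigl((k+j)(k-j+1)\bigr).
\]
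Finally, filter $L_G$ by the images of the $L_{\ge j}$. The $j$-th graded piece is
cyclic and is killed by $t^{2j}-1$ for all $t\in\Z_p^\times$. So it vanishes unless
$w\mid j$. For $j\in J$ its order is at most $p^{\alpha_j}$. For $j=-k$ the choice
$t=1+p$ bounds its order by $p^{1+v_p(k)}$.
\end{proof}

\begin{lem}\label{sum}
Let $n\ge1$ and $P\ge3$. For each prime $p>P$ let $L_p\subset S^n(\Q_p^2)$ be an
$\SL_2(\Z_p)$-stable lattice. Then
\[
\sum_{p>P}\log|(L_p)_{\SL_2(\Z_p)}|\ll\frac nP+\sqrt n\log2n.
\]
\end{lem}

\begin{proof}
If $n$ is odd, the action of $-1$ shows that all terms vanish. Let $n=2k$. The
numbers $k+j$, $j\in J$, form a progression in $[1,2k]$ with difference $w$, and so
do the numbers $k-j+1$. By \eqref{progr} and Lemma \ref{key}, the term for $p$ is
$O(kp^{-2}\log p+\log2k)$. It therefore suffices to show that only $O(\sqrt k)$
terms are nonzero.

We may assume that $p>\sqrt k+1$ and, since $k$ has $O(\sqrt k)$ divisors, that
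$w\nmid k$. If the term for $p$ is nonzero, then $p$ divides $k+j$ or $k-j+1$ for
some $j=iw\in J$. As $2w\equiv-1\pmod p$, it divides $2k-i$ or $2k+2+i$. Here
$|i|\le\min(k/2,2\sqrt k)$. So $p$ divides one of $O(\sqrt k)$ integers in $[1,5k]$,
and each of these has a bounded number of prime factors larger than $\sqrt k+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coinv}]
The $p$-part of $M_{\Gamma_1}$ is $A_p=(M\otimes\Z_p)_{G_p}$. Put
$n=\max_\sigma n_\sigma\ge N/d$.

For $p\notin\cS$ we restrict to the subgroup $\SL_2(\Z_p)$ of $G_p$. The multiplicity
$r_j$ of $S^j(\Q_p^2)$ in $V\otimes\Q_p$ is given by the Clebsch--Gordan rule and
does not depend on $p$. Counting zero weights gives $r_0\le\dim V/(n+1)$. A
composition series of $V\otimes\Q_p$ induces a filtration of $A_p$. Each graded piece
is killed by $E$ and is a quotient of the coinvariants of a lattice in the
corresponding $S^j(\Q_p^2)$. By Lemmas \ref{sum} and \ref{denom},
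\[
\sum_{p\notin\cS}\log|A_p|\ll\sum_{j\ge1}jr_j+r_0\log E\ll\dim V.
\]

For $p\in\cS$ we use a single semisimple element, as in \cite{MM}. Fix
$0\ne Y\in p^2\gf$ with $\exp Y\in G_p$. Since $Y^2\in F^\times$, the components of
$Y$ over $\overline\Q_p$ have eigenvalues $\pm y_\sigma\ne0$. The eigenvalues $\mu$ of
$Y$ on $V$ fall into $\dim V/(n+1)$ progressions, each with $n+1$ terms and with some
$2y_\sigma$ as difference. After a finite extension of scalars there is a full flag
stable under $Y$. It filters $A_p$ with cyclic quotients, killed by $E$ and by
$\exp(\mu)-1$. By \eqref{progr},
\[
v_p(|A_p|)\le\sum_\mu\min(v_p(\mu),v_p(E))
\ll\frac{\dim V}{n+1}(n+\log2N)\ll\dim V.\qedhere
\]
\end{proof}

\section{Two families of lattices}\label{special}

In this section $F$ is imaginary quadratic and $\Gamma\subset\ho^1$. The sum
$M^\circ=\bigoplus_kM^\circ_{2k}$ is the $\cO_F$-algebra generated by $\ho^0$ in the
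ring of binary forms. The algebra $M^\circ\otimes\Q$ is the quotient of the symmetric
algebra of $\ho^0\otimes\Q$ over $F$ by the invariant quadric. So $M^\circ_{2k}$ is a
lattice in $S^{2k}(\C^2)$, and $V(2k)=M^\circ_{2k}\otimes\Q$ is an irreducible
representation of $\bG$ over $\Q$ with constituents $\rho_{2k,0}$ and $\rho_{0,2k}$.
By the Noether--Deuring theorem, every $\Gamma$-stable lattice $M$ in $S^{2k}(\C^2)$
is isomorphic to a lattice in $V(2k)$.

Let $h_p(M)$ be the logarithm of the $p$-part of $|H^1(X,\cM)|\cdot|H^3(X,\cM)|$. For
$V(2k)$ the only nonzero multiplicity in the preceding proof is $r_{2k}=2$. Hence
\begin{equation}\label{tail}
\sum_{p>P}h_p(M)\ll\frac kP+\sqrt k\log2k,\qquad P\ge\max\cS .
\end{equation}
So it is enough to consider one prime at a time. In the rest of this section the
constants may depend on $p$.

\begin{prop}\label{cyclic}
If $M$ is cyclic, then $h_p(M)\ll k^{5/6}\log2k$.
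\end{prop}

\begin{proof}
The group $M_\Gamma$ is cyclic, and the subgroup of $H^1(X,\cM)$ killed by $p$ is
$(M/pM)^\Gamma$. By Lemma \ref{denom} it suffices to show that
$\dim(M/pM)^G\ll k^{5/6}$ for a fixed open uniform subgroup $G\subset G_p$. Over $G$
the module $M/pM$ has a bounded number of generators. So it is enough to bound
$\dim A^G$ for a cyclic $\F_p[[G]]$-module $A$ of dimension at most $n=4k+2$.

The graded ring of $\F_p[[G]]$ for the powers of the augmentation ideal is a
polynomial ring in six variables \cite[Theorem 7.24]{DDMS}. Thus
$\operatorname{gr}A$ is its quotient by an ideal, and $\dim A^G$ is at most the
dimension of the socle of $\operatorname{gr}A$. Fix a monomial order. The monomials
outside the initial ideal form a basis of $\operatorname{gr}A$, and their set is
closed under taking divisors. The leading monomial of a socle element is maximal in
this set for divisibility.

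A maximal monomial is determined by any five of its exponents. If its $i$-th exponent
is at least $n^{1/6}$, then lowering this exponent gives at least $n^{1/6}$ basis
monomials, and these sets are disjoint for distinct maximal monomials. So there are
at most $n^{5/6}$ such monomials for each $i$. At most $\lceil n^{1/6}\rceil^5$
maximal monomials have all exponents below $n^{1/6}$.
\end{proof}

\begin{prop}\label{standard}
For each $p$ there is a continuous function $c_p\ge0$ on $\widehat\Z$, depending on
only finitely many components of $\widehat\Z=\prod_\ell\Z_\ell$, such that
$h_p(M^\circ_{2k})=c_p(k)k+o(k)$. For $p\notin\cS$ it is given by \eqref{cp}.
\end{prop}

\begin{proof}
For $r\ge1$ put
\[
h_{p,r}(k)=\log|(M^\circ_{2k}/p^r)^\Gamma|+\log|(M^\circ_{2k}/p^r)_\Gamma|.
\]
The group $\Gamma$ acts on $M^\circ/p$ through a finite group. By Noether's theorem,
$M^\circ/p$ is finite over the algebra generated by finitely many homogeneous
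invariants $\psi_i$ of positive degree. The $p^r$-th powers of lifts of the $\psi_i$
are invariant modulo $p^r$. The ring $M^\circ/p^r$ is finite over the algebra they
generate, and so are its invariants and coinvariants. By the Hilbert--Serre theorem,
$h_{p,r}(k)$ is eventually a polynomial on each class modulo
$p^r\prod_i\deg\psi_i$. Since it is $O(k)$, we have
$h_{p,r}(k)=c_{p,r}(k)k+O_r(1)$, where $c_{p,r}\ge0$ has that period.

Next we claim that
\begin{equation}\label{trunc}
0\le h_p(M^\circ_{2k})-h_{p,r}(k)\ll kp^{-r}+\log2k.
\end{equation}
The difference is the sum of the numbers $\log|p^rL_\Gamma|$, where $L$ runs over the
completions of $M^\circ_{2k}$ at the primes $\pg\mid p$ and their duals. The maximal
order $\ho_\pg$ contains the ring of integers $\cO'$ of the unramified quadratic
extension of $F_\pg$. Taking tensor products over $\cO_\pg$, the two primitive
idempotents of $\cO'\otimes\cO'$ split $\ho_\pg\otimes\cO'$, and hence
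$\ho^0_\pg\otimes\cO'$, into weight spaces for conjugation by $(\cO')^\times$.
Products of weight vectors are weight vectors, so $L\otimes\cO'$ has a basis of weight
vectors. Fix $0\ne y\in p^2\cO'$ of trace zero with $\exp y\in G_p$. Its action shows
that $L_\Gamma\otimes\cO'$ is a quotient of
\[
\cO'/(E)\oplus\bigoplus_{0<|j|\le k}\cO'/(2jy).
\]
Since $\sum_{0<|j|\le k}\max(v_p(2jy)-r,0)\ll kp^{-r}$, this proves \eqref{trunc}.
Letting $k\to\infty$ in a residue class, we get $|c_{p,r'}-c_{p,r}|\ll p^{-r}$ for
$r'\ge r$. The uniform limit $c_p$ has the properties in the first assertion.

Now let $p\notin\cS$ and $\pg\mid p$. Put $q=q_\pg$, $G=\SL_2(\cO_\pg)$ and
$\cP=(\cO_\pg/p^r)[x,y]$. The $\pg$-component of $M^\circ_{2k}/p^r$ is $\cP_{2k}$. For
$\SL_2(\Z)$, invariants and coinvariants of this kind are studied in \cite{CCS} and
\cite{De}. We give the argument that we need. By Dickson's theorem \cite{Di},
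$\F_q[x,y]^G=\F_q[\vartheta_1,\vartheta_2]$ with generators of degrees $q+1$ and
$q^2-q$.

The reductions modulo $p$ of the invariants modulo $p^{i+1}$ are exactly the $p^i$-th
powers of elements of this ring. Indeed, the $p^i$-th power of a lift of an invariant
is invariant modulo $p^{i+1}$. Conversely, let $\phi$ be invariant modulo $p^{i+1}$.
The operator $\exp(px\partial_y)-1$ is the product of $px\partial_y$ and an
automorphism of $\cO_\pg[x,y]$, so $p^i\mid\partial_y\phi$. Likewise
$p^i\mid\partial_x\phi$. Hence the reduction of $\phi$ is a $p^i$-th power, and its
root is invariant.

The coprime integers $(q+1)/2$ and $(q^2-q)/2$ have product $(q^3-q)/4$. Filtering
$\cP_{2k}^G$ by the submodules $p^i\cP_{2k}$ and counting monomials in
$\vartheta_1,\vartheta_2$, we obtain
\begin{equation}\label{inv}
\log|\cP_{2k}^G|=\frac{4k\log q}{q^3-q}\sum_{0\le i<r,\ p^i\mid k}p^{-i}+O_r(1).
\end{equation}

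To treat the coinvariants, let $l$ be the least multiple of $p^r(q^3-q)$ exceeding
$k$. Let $\Theta_1,\Theta_2\in\cP_{2l}^G$ be powers of lifts of
$\vartheta_1,\vartheta_2$. The complete intersection $\cP'=\cP/(\Theta_1,\Theta_2)$ is
free over $\cO_\pg/p^r$, and multiplication into the rank one module $\cP'_{4l-2}$ is
a perfect pairing. The perfect group $G$ acts trivially on this module. So
$\cP_{2k}=\cP'_{2k}$ is dual to $\cP'_{2k'}$, where $k'=2l-1-k$. The kernel of
$\cP_{2k'}\to\cP'_{2k'}$ has order $O_r(1)$, and $G$ acts through a group of order
$O_r(1)$. Therefore
\begin{equation}\label{dual}
\log|(\cP_{2k})_G|=\log|\cP_{2k'}^G|+O_r(1).
\end{equation}
Here $k'=k+O_r(1)$ and $k'\equiv-(k+1)\pmod{p^r}$. Adding \eqref{inv} and
\eqref{dual}, summing over $\pg$ and letting $r\to\infty$ gives \eqref{cp}.
\end{proof}

\section{Bounds for the regulator}\label{regul}

We return to a general field $F$ and assume that all $n_\sigma$ are even. We give
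$V\otimes\R$ an admissible metric which is invariant under the compact factor. The use
of short cycles to estimate regulators goes back to \cite{BSV}. The periods below are
multiples of the Margulis invariants of a cocycle. That these invariants determine the
cohomology class is known in other settings \cite{DG}, \cite{Gh}. The point here is
that very short elements suffice.

For $g\in\bG(\Q)$ write $g-\bar g=\sum_\sigma Y_\sigma$ in
$\gf\otimes\C=\bigoplus_\sigma\mathfrak{sl}_2(\C)$, and let $\pm y_\sigma$ be the
eigenvalues of the matrix $Y_\sigma$. In the enveloping algebra put
\[
\Pi(g)=d_F^{2dN}\prod_\sigma\prod_{j=1}^N\bigl(Y_\sigma^2-4j^2y_\sigma^2\bigr).
\]
The factors commute and are permuted by the Galois group. So $\Pi(g)$ acts on $V$, with
matrix entries in $\cA_{2dN}$. If $g\in\ho^1$, then $d_FY_\sigma$ and $y_\sigma$ are
integral, and so $\Pi(g)$ lies in $\cU(\gf)$. By Lemma \ref{denom}, $Q\,\Pi(g)$ then
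preserves every $\Gamma$-stable lattice.

We have $\Pi(\pm1)=0$. For $g\ne\pm1$ all $y_\sigma$ are nonzero, and $\Pi(g)$ is a
nonzero multiple of the projection onto the zero weight space of the maximal torus
through $g$. This space is nonzero because the weights are even. Hence
$\Pi(g)(g-1)=0$, so for a cocycle $z$ the period $\Pi(\gamma)z(\gamma)$ depends only on
the class of $z$. Moreover, the common kernel of the $\Pi(g)$ is a proper invariant
subspace of $V$ and therefore zero.

\begin{lem}\label{period}
There is a constant $C$ with the following property. If $z\colon\Gamma_1\to V$ is a
cocycle and $\Pi(\gamma)z(\gamma)=0$ for all $\gamma\in B(C\log2N)$, then $z$ is a
coboundary.
\end{lem}

\begin{proof}
Put $l=(4d+1)N$. By Lemma \ref{dense} there is an integer $1\le r\ll\log2N$ such that
restriction to $B(r)$ is injective on $\cA_l$. Then there are $\gamma_i\in B(r)$ and
$\phi_i\in\cA_{2dN}$ with $f=\sum_if(\gamma_i)\phi_i$ for all $f\in\cA_{2dN}$. Assume
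that the periods vanish on $B(3r)$. For $x\in B(2r)$ the cocycle relation gives
\[
\Pi(x\gamma_i)z(x)=-\Pi(x\gamma_i)\,x\,z(\gamma_i).
\]
Apply the interpolation formula to the function $y\mapsto\Pi(xy)z(x)$ and put
$y=x^{-1}g$. We obtain
\[
\Pi(g)z(x)=-\sum_i\phi_i(x^{-1}g)\,\Pi(x\gamma_i)\,x\,z(\gamma_i),
\qquad g\in\bG(\Q),\ x\in B(2r).
\]
As a function of $x$, the right hand side lies in $\cA_l\otimes V$. Finitely many
$\Pi(g)$ have no common kernel. Hence $z$ agrees on $B(2r)$ with some
$\tilde z\in\cA_l\otimes V$.

The identity $\tilde z(xy)=\tilde z(x)+x\tilde z(y)$ holds on $B(r)\times B(r)$ and has
degree at most $l$ in each variable. So it holds on $\bG\times\bG$. By complete
reducibility, an algebraic cocycle of $\bG$ is a coboundary. Since $B(r)$ generates
$\Gamma_1$, the cocycles $z$ and $\tilde z$ agree on $\Gamma_1$.
\end{proof}

\begin{prop}\label{regulator}
Let $\beta=\dim H^1(\Gamma,V)$. For every $\Gamma$-stable lattice $M\subset V$,
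\[
\log\bigl(R_1(M)R_1(M^*)\bigr)\ge-C\beta N\log2N.
\]
\end{prop}

\begin{proof}
We may assume that $\beta>0$. Let $\omega\ne0$ be a harmonic form whose class comes from
$H^1(X,\cM)$. Its lift to $\bH^3$ is the differential of a function $f$ with values in
$V\otimes\R$, and $z(\gamma)=f(\gamma x)-\gamma f(x)$ is a cocycle representing
$\omega$. Fix a ball in $\bH^3$ that contains a unit ball and its translates by the
generators of $\Gamma_1$. On it the fibre metric differs from the constant metric by a
factor $e^{O(N)}$. Normalize $f$ to have mean zero on this ball. The Poincar\'e
inequality, applied to each coordinate, bounds the $L^2$-norm of $f$ on the ball by
$e^{O(N)}\|\omega\|$. Hence $\|z(\gamma)\|\le e^{O(N)}\|\omega\|$ for the generators.

Let $\gamma$ have word length $O(\log2N)$. Its operator norm on $V\otimes\R$ is at most
$(2N)^{O(N)}$, and the cocycle relation gives $\|z(\gamma)\|\le(2N)^{O(N)}\|\omega\|$.
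Each factor of $\Pi(\gamma)$ has norm at most $(2N)^{O(1)}$, so
$\|\Pi(\gamma)\|\le(2N)^{O(N)}$. The period can also be computed from a cocycle with
values in $M$, and restriction to $\Gamma_1$ is injective on rational cohomology. So by
Lemma \ref{period} we can choose $\gamma$ such that
\[
0\ne v=Q\,\Pi(\gamma)z(\gamma)\in M,\qquad\|v\|\le(2N)^{O(N)}\|\omega\|.
\]
In the same way a nonzero harmonic form $\omega'$ which is integral for $M^*$ gives
$0\ne v'\in M^*$ with $\|v'\|\le(2N)^{O(N)}\|\omega'\|$.

Since $V$ is irreducible, $g\mapsto\langle v',gv\rangle$ is a nonzero element of
$\cA_N$. By Lemma \ref{dense} it takes a nonzero integer value at an element of word
length $O(\log2N)$. Therefore
\[
\|\omega\|\,\|\omega'\|\ge(2N)^{-CN}.
\]
By Minkowski's theorem, a lattice of rank $\beta$ whose shortest nonzero vector has length
$\lambda$ has covolume at least $(\lambda/\sqrt\beta)^\beta$. We apply this to the two
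cohomology lattices. As $\beta\ll\dim V\le(2N)^{O(1)}$, the proposition follows.
\end{proof}

\section{Proof of the main results}\label{main}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $V'\subset V$ be a subrepresentation, $M'=M\cap V'$ and $M''=M/M'$. The sequence
$0\to M'\to M\to M''\to0$ splits over $\Q$, so its connecting homomorphisms have finite
image. Hence
\[
|H^i(X,\cM)_\tors|\le|H^i(X,\cM')_\tors|\cdot|H^i(X,\cM'')_\tors|.
\]
Since $\dim V$, $\kappa(V)$ and $\beta$ are additive, it suffices to prove 1) and 3) for
irreducible $V$. The trivial representation affects only the constant. For nontrivial
$V$, part 1) follows from Proposition \ref{coinv} and the remarks preceding it.

For an admissible metric, $V\otimes\C$ is an orthogonal sum of irreducible constituents
$W$, and $T_X(V\otimes\R)=\prod_WT_X(W)$. If $V$ is irreducible and nontrivial, Lemma
\ref{gap} and Proposition \ref{analytic} give
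\[
-\log T_X(V\otimes\R)\le\kappa(V)\vol(X)+O(\dim V).
\]
We insert this into \eqref{CM}, together with 1) and Proposition \ref{regulator}. If
$\beta=0$, the regulators equal $1$ and the latter is not needed. This proves 3).

If $V$ is strongly acyclic, irreducible or not, its rational cohomology vanishes, and
Proposition \ref{analytic} gives equality in the last display. So 2) follows from
\eqref{CM} and 1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite[Theorem 1.3]{GS}, a torsion free subgroup of type $FP_\infty$ of a product of
copies of $\SL(2,\C)$ has a subgroup $\Gamma_2$ of finite index such that
\[
\frac{\dim H^1(\Gamma_2,W_{\mathbf m})}{\dim W_{\mathbf m}}
=b_1^{(2)}(\Gamma_2)+O\Bigl(\frac1{\min_\sigma m_\sigma}\Bigr).
\]
We apply this to $\Gamma_1$, embedded in the product of the factors with $n_\sigma\ne0$.
The $L^2$-Betti numbers of a closed hyperbolic $3$-manifold vanish, restriction to
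$\Gamma_2$ is injective, and Galois conjugate representations have cohomology of the same
dimension. Hence $\beta\ll_\bn\dim V_k/k$. As $N\asymp_\bn k$ and
$\kappa(V_k)\asymp_\bn k\dim V_k$, the corollary follows from part 3) of Theorem
\ref{thm3}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Both constituents of $V(2k)$ have $a=k+1$, $b=k$ and $\dim U=1$. Thus
$\kappa(V(2k))=\frac2\pi(k^2+k+\frac16)$. By \eqref{CM} and Proposition \ref{analytic},
\begin{equation}\label{final}
\log|H^2(X,\cM_{2k})|=\frac2\pi\vol(X)\,k(k+1)+\sum_ph_p(M_{2k})+O(1)
\end{equation}
for every lattice. The sum is nonnegative, and it is $O(k)$ by Proposition \ref{coinv}.
This proves Theorem \ref{thm1}.

If $M_{2k}$ is cyclic, then by \eqref{tail} and Proposition \ref{cyclic} the sum is
$O(k/P)+O_P(k^{5/6}\log2k)$ for every large $P$. So it is $o(k)$, which is part 1) of
Theorem \ref{thm2}.

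Now take $M_{2k}=M^\circ_{2k}$, and let $k\to\infty$ along a sequence converging to a
given point of $\widehat\Z$. Then \eqref{tail} and Proposition \ref{standard} show that
$\sum_{P<p\le P'}c_p\ll1/P$ on all of $\widehat\Z$. Hence $c=\sum_pc_p$ converges
uniformly, and by \eqref{tail} again the sum in \eqref{final} equals $c(k)k+o(k)$. By
\eqref{cp}, $c$ is positive. Finally, choose a prime $\ell\notin\cS$ such that no $c_p$
with $p\in\cS$ depends on the component $\Z_\ell$. Then $c-c_\ell$ is independent of
this component, while $c_\ell$ is not. So $c$ is nonconstant.
\end{proof}

\end{document}
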